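\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\title{Homology stability for ideal monopoles by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Palmer and Tillmann that the moduli
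spaces of \emph{ideal monopoles} and of \emph{framed Dirac monopoles} are
homologically stable. It consists of a codimension count and one
Mayer-Vietoris spectral sequence, and it assumes no stability theorem for
configuration spaces. It also improves the integral stable range by one degree.
\end{abstract}

\section*{Introduction}

A magnetic monopole can escape to infinity in the moduli space $\cM_k$ by
breaking into clusters of smaller charge that move away from one another.
Kottke and Singer~\cite{KS} describe the limits of this process by spaces
$\cI_\lambda$ of \emph{ideal monopoles}, where $\lambda$ lists the charges of
the clusters. Each $\cI_\lambda$ fibres over a configuration space of $\bR^3$,
and the bundle is twisted so that the phase of every cluster depends on the
positions of all the others.

Palmer and Tillmann~\cite{PT} showed that the homology of $\cI_\lambda$
stabilises when clusters of one fixed charge are added. We give a direct proof
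of their theorem, in the following form.

\begin{athm}
\label{athm:main}
Let $c\geq 1$, let $\lambda=(k_1,\ldots,k_r)$ be a tuple of positive integers
different from $c$, and let $\lambda[n]_c$ be obtained by appending $n$ copies
of $c$ to $\lambda$. For every abelian group $A$, the stabilisation map induces
isomorphisms
\[
H_q(\cI_{\lambda[n]_c};A)\longrightarrow H_q(\cI_{\lambda[n+1]_c};A)
\qquad\text{for all } q\leq n/2 .
\]
\end{athm}

The range in \cite{PT} is $q\leq n/2$ for fields and $q\leq n/2-1$ for $\bZ$.
The companion results of \cite{PT} on framed Dirac monopoles and on
Gibbons-Manton $\mathbf{Z}$-bundles follow with the same improvement; see
Theorem~\ref{thm:stability}.

The proof in \cite{PT} regards the homology of the fibres as a coefficient
system of finite degree and applies twisted homological stability for
configuration spaces~\cite{Palmer}, which in turn rests on the untwisted
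theorem of McDuff and Segal~\cite{McDuff,Segal}. Two comparisons of Serre
spectral sequences and a change of coefficients then give the result. We use
none of these steps, and work in the total space instead. Call a cluster of
charge $c$ \emph{free} if a certain half-plane attached to it meets no other
cluster and its internal parameter is generic. Free clusters can be pulled away
to infinity, and they come in a natural order. Ideal monopoles with no free
cluster form a subset of codimension at least $n$. These observations are all
that the usual inductive argument needs.

That inductive argument is Quillen's, in the form used for symmetric groups in
\cite{Kerz} and \cite[\S5]{RW}. The closest precedents for our resolution are
those that join configuration points to the boundary by arcs or tethers; see
\cite[Appendix~A]{KM}, \cite{HV} and \cite{Krannich}. There one has to prove
that a complex of arcs, or of injective words, is highly connected. The purpose
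of the half-planes is to turn the corresponding complex into a single simplex.
The grouping of points by their first coordinate in our codimension count goes
back to Fox and Neuwirth~\cite{FN}. The trivialisation in
Construction~\ref{con:insertion} is the familiar Dirac string gauge, and a
version of it is used in \cite[\S3]{PT} to construct the stabilisation maps.

\paragraph{Outline.}
The spaces and maps are defined in \S\ref{s:bg}. In \S\ref{s:free} we use free
clusters to construct a spectral sequence, and in \S\ref{s:stability} we deduce
Theorem~\ref{athm:main} and then extend it to arbitrary fibres.

\section{Ideal monopoles and stabilisation maps}
\label{s:bg}

\subsection{Gibbons-Manton bundles}

All we need to know about $\cM_k$ is that it is a connected smooth manifold
with a smooth circle action \cite{AH,Donaldson}. We therefore fix a sequence
$\mathbf{Z}=\{Z_1,Z_2,\ldots\}$ of non-empty, path-connected $S^1$-spaces, the
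main example being $Z_k=\cM_k$.

Let $F_N$ be the space of $N$-tuples of distinct points $v_i=(x_i,y_i,z_i)$ of
$\bR^3$, which we call \emph{particles}. For $i\neq j$, let $L_{ij}\to F_N$ be
the pullback of the Hopf circle bundle along the map
$(v_i-v_j)/\lvert v_i-v_j\rvert\colon F_N\to S^2$.

\begin{defn}
\label{def:GM}
Let $\mu=(k_1,\ldots,k_N)$ be a tuple of positive integers, the \emph{charges}
of the particles. The \emph{Gibbons-Manton circle factors} are the principal
$S^1$-bundles
\[
S_j=\bigotimes_{i\neq j}L_{ij}^{\otimes k_i}\longrightarrow F_N,
\qquad 1\leq j\leq N .
\]
Let $\widetilde{\cT}_\mu(\mathbf{Z})$ be the fibre product over $F_N$ of the
bundles $S_j\times_{S^1}Z_{k_j}$. The $j$th component of a point of this space
is the \emph{label} of the $j$th particle. The group $\Sigma_\mu$ of
charge-preserving permutations acts freely by renumbering particles, tensor
factors and labels, and we set
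$\cT_\mu(\mathbf{Z})=\widetilde{\cT}_\mu(\mathbf{Z})/\Sigma_\mu$.
\end{defn}

This is the \emph{Gibbons-Manton $\mathbf{Z}$-bundle} of \cite{PT}. Taking
$Z_k=\cM_k$ gives the moduli space $\cI_\mu$ of ideal monopoles, and taking
$Z_k=S^1$ gives the moduli space $\cT_\mu$ of framed Dirac monopoles. See
\cite[\S1]{PT} for the relation with the analytic definitions in \cite{KS}.

\begin{notation}
Fix $c$ and $\lambda$ as in Theorem~\ref{athm:main}. We write
\[
\tY_n=\widetilde{\cT}_{\lambda[n]_c}(\mathbf{Z}),\qquad
G_n=\Sigma_\lambda\times\Sigma_n,\qquad Y_n=\tY_n/G_n .
\]
These spaces are path-connected. For $n<0$ we put $Y_n=\varnothing$.
\end{notation}

\subsection{Inserting and deleting particles}

An arbitrary particle cannot be forgotten, because the bundles in which the
other labels lie depend on it. The next construction removes this dependence
for most particles.

\begin{construction}
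\label{con:insertion}
Fix a smooth trivialisation of the Hopf bundle away from the pole $(0,0,1)$.
Call the $j$th particle \emph{solitary} if $(x_i,y_i)\neq(x_j,y_j)$ for all
$i\neq j$. Where this holds, all the bundles $L_{ij}$ and $L_{ji}$ are
trivialised. This has two consequences:
\begin{itemize}
\item $S_j$ is trivialised, so the label of the $j$th particle is just a point
of $Z_{k_j}$;
\item for $i\neq j$, dropping the factor $L_{ji}^{\otimes k_j}$ identifies the
fibre of $S_i$ with the corresponding fibre for the configuration without the
$j$th particle.
\end{itemize}
We may therefore \emph{delete} a solitary particle, keeping all other labels.
Conversely, we may \emph{insert} a solitary particle of charge $k$ with any
label in $Z_k$. These operations are continuous, mutually inverse and
compatible with renumbering. Since they only drop or add trivialised tensor
factors, operations on different solitary particles commute, and they preserve
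the labels in $Z_{k_i}$ of the other solitary particles.
\end{construction}

\begin{defn}
\label{def:stabilisation}
Choose a point $*\in Z_c$. For $e\in Y_n$, let
$R(e)=1+\max\{0,y_1,\ldots,y_{r+n}\}$. The \emph{stabilisation map}
\[
s\colon Y_n\longrightarrow Y_{n+1}
\]
inserts into $e$ a particle of charge $c$ with position $(0,R(e),0)$ and label
$*$. Its homotopy class does not depend on $*$, since $Z_c$ is path-connected.
\end{defn}

\begin{rmk}
Up to homotopy, this is the stabilisation map of \cite[\S3]{PT}. Both maps
cover the standard equivariant homotopy class $F_{r+n}\to F_{r+n+1}$ that adds
a point near infinity. Both lift it by equivariantly identifying the pullbacks
of the circle factors with $S_1,\ldots,S_{r+n}$ and a trivial bundle. Two such
identifications differ by one map $F_{r+n}/G'\to S^1$ for each $G_n$-orbit of
factors, where $G'$ is the stabiliser of a factor. These maps are
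nullhomotopic, as $F_{r+n}$ is simply-connected and $G'$ is finite.
\end{rmk}

\section{A spectral sequence for configurations with free particles}
\label{s:free}

Throughout this section, each $Z_k$ is a connected smooth manifold without
boundary on which $S^1$ acts smoothly. Our aim is the following.

\begin{prop}
\label{prop:ss}
For each $n\geq 1$ and each abelian group $A$, there is a first-quadrant
homological spectral sequence with
\[
E^1_{p,q}=H_q(Y_{n-p};A)\qquad\text{and}\qquad
E^\infty_{p,q}=0\quad\text{for } p+q<n .
\]
The differential $d^1\colon E^1_{p,q}\to E^1_{p-1,q}$ is $s_*$ for $p$ odd and
zero for $p$ even.
\end{prop}

Choose a contractible open subset $U\subseteq Z_c$ whose complement is a
countable union of submanifolds $W_1,W_2,\ldots$ of positive codimension. For
example, take a smooth triangulation of $Z_c$ and a spanning tree of its dual
graph. Let $U$ be the union of the open top-dimensional simplices and the open
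codimension-one faces crossed by the tree. Then $U$ is homotopy equivalent to
the tree, and its complement is a subcomplex of lower dimension. We may assume
that $*\in U$.

\begin{defn}
\label{def:free}
The $j$th particle is \emph{exposed} if no other particle lies in the closed
half-plane
\[
P(v_j)=\{(x,y,z)\in\bR^3\mid x=x_j,\ y\geq y_j\}.
\]
An exposed particle is solitary, so its label is a point of $Z_{k_j}$. A
particle is \emph{free} if it has charge $c$, it is exposed and its label lies
in $U$. For $r<j\leq r+n$, let $V_j\subseteq\tY_n$ be the subset where the
$j$th particle is free.
\end{defn}

Being exposed means that $x_i\neq x_j$ or $y_i<y_j$ for each $i\neq j$. It
follows that $V_j$ is open. It also follows that two free particles never have
the same $x$-coordinate, so the free particles are ordered from left to right.

\begin{lem}
\label{lem:general-position}
We have $H_q(\tY_n,\bigcup_jV_j;\bZ)=0$ for $q<n$.
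\end{lem}

\begin{proof}
Let $e$ be a point of the closed set $D=\tY_n\smallsetminus\bigcup_jV_j$.
Partition its particles into blocks according to their $x$-coordinates. A block
of $m$ particles satisfies $m-1$ independent equations of the form $x_i=x_j$.
If all $m$ particles have charge $c$, then the block satisfies one further
condition. Indeed, either two of its particles have the same $y$-coordinate, or
else the one with the largest $y$-coordinate is exposed. In the second case the
label of that particle lies in some $W_l$, since no particle of $e$ is free.

Thus each block imposes at least as many conditions as it has particles of
charge $c$. These conditions are independent: different blocks involve
different particles, and the further condition concerns $y$-coordinates or a
fibre coordinate. In the open set where the particles arising in the second
case stay exposed, they therefore define a submanifold of codimension at least
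$n$ containing $e$. Only countably many submanifolds arise in this way, and
they cover $D$.

By transversality, a map from a disc of dimension $q<n$ to $\tY_n$ can be moved
off $D$ by an arbitrarily small homotopy. If the boundary of the disc maps to
the open set $\bigcup_jV_j$, then it stays there. Hence the pair
$(\tY_n,\bigcup_jV_j)$ is $(n-1)$-connected.
\end{proof}

We next consider the intersections of the $V_j$. For $p\geq 0$, put
\[
\tX_p=\bigsqcup_{\lvert J\rvert=p}\ \bigcap_{j\in J}V_j
\qquad\text{and}\qquad X_p=\tX_p/G_n ,
\]
where $J$ runs over subsets of $\{r+1,\ldots,r+n\}$ and $\tX_0=\tY_n$. A point
of $X_p$ is a point of $Y_n$ in which $p$ free particles have been
\emph{marked}. For $1\leq i\leq p$, unmarking the $i$th marked particle from
the left defines an equivariant map $d_i\colon\tX_p\to\tX_{p-1}$, and hence a
map $d_i\colon X_p\to X_{p-1}$.

\begin{lem}
\label{lem:deletion}
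The map $\rho_p\colon X_p\to Y_{n-p}$ that deletes the marked particles is a
homotopy equivalence. Under these equivalences, every $d_i$ is homotopic to
$s\colon Y_{n-p}\to Y_{n-p+1}$.
\end{lem}

\begin{proof}
By Construction~\ref{con:insertion}, a point of $X_p$ is the same as a point
$e\in Y_{n-p}$ together with labels $u_1,\ldots,u_p\in U$ and positions
$w_1,\ldots,w_p\in\bR^3$, subject to two conditions: the $x$-coordinates of the
$w_i$ are strictly increasing, and no $P(w_i)$ contains a particle of $e$.
Define a section $\sigma_p$ of $\rho_p$ by $w_i=(i,R(e),0)$ and $u_i=*$.

We deform the identity of $X_p$ to $\sigma_p\rho_p$, keeping $e$ fixed. First
increase the $y$-coordinate of each $w_i$ linearly from its value $y$ to
$\max\{y,R(e)\}$; this only shrinks the half-planes. Then move each $w_i$
linearly to $(i,R(e),0)$, while contracting $U$ to $*$. During this second
stage the $x$-coordinates stay strictly increasing and the $y$-coordinates stay
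at least $R(e)$, so both conditions persist.

Finally, $\rho_{p-1}d_i\sigma_p$ inserts into $e$ one particle with position
$(i,R(e),0)$ and label $*$. Sliding this particle to $(0,R(e),0)$ gives a
homotopy to $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ss}]
Consider the double complex of singular chains $C_q(\tX_p)$, for $p,q\geq 0$,
with differential $\sum_{i=1}^p(-1)^{i-1}d_i$ in the $p$-direction. For fixed
$q$, it splits as a direct sum over the singular $q$-simplices $\tau$ of
$\tY_n$. Let $J_\tau$ be the set of those $j$ for which $V_j$ contains the
image of $\tau$. The left-to-right order of these particles is constant along
$\tau$, so the summand belonging to $\tau$ is the augmented chain complex of
the simplex with vertex set $J_\tau$. It is exact unless $J_\tau$ is empty, in
which case it is one copy of $\bZ$ at $p=0$.

The total complex $K$ is therefore quasi-isomorphic to
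$C_*(\tY_n)/\sum_jC_*(V_j)$. By the theorem on small simplices
\cite[Proposition~2.21]{Hatcher}, its homology is
$H_*(\tY_n,\bigcup_jV_j;\bZ)$, which vanishes below degree $n$ by
Lemma~\ref{lem:general-position}. Since $G_n$ acts freely on each $\tX_p$, the
complex $K$ consists of free $\bZ G_n$-modules, so it has an equivariant
contracting homotopy in degrees below $n$. Hence $K\otimes_{\bZ G_n}A$ also has
no homology below degree $n$.

Now $K\otimes_{\bZ G_n}A$ is the total complex of $C_q(X_p;A)$. Filtering it by
$p$ gives a spectral sequence with $E^1_{p,q}=H_q(X_p;A)$ and with
$E^\infty_{p,q}=0$ for $p+q<n$. Lemma~\ref{lem:deletion} identifies $E^1_{p,q}$
with $H_q(Y_{n-p};A)$ and $d^1$ with $\sum_{i=1}^p(-1)^{i-1}s_*$.
\end{proof}

\section{Homology stability for Gibbons-Manton bundles}
\label{s:stability}

\begin{thm}
\label{thm:stability}
Let $\mathbf{Z}$ be a sequence of non-empty, path-connected $S^1$-spaces and
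let $A$ be an abelian group. Then the map
$s\colon\cT_{\lambda[n]_c}(\mathbf{Z})\to\cT_{\lambda[n+1]_c}(\mathbf{Z})$
induces an isomorphism on $H_q(-;A)$ for all $q\leq n/2$.
\end{thm}

We prove this for smooth $S^1$-manifolds in \S\ref{ss:manifolds}. This case
includes ideal monopoles and framed Dirac monopoles, so it completes the proof
of Theorem~\ref{athm:main}. The general case is reduced to it in
\S\ref{ss:general}.

\subsection{Manifold fibres}
\label{ss:manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:stability} for smooth $S^1$-manifolds]
We use induction on $n$. The case $n=0$ holds because $Y_0$ and $Y_1$ are
path-connected. Let $n\geq 1$ and take the spectral sequence of
Proposition~\ref{prop:ss} with $n+1$ in place of $n$. For $j\geq 0$, the groups
$E^2_{2j,q}$ and $E^2_{2j+1,q}$ are respectively the cokernel and the kernel of
\[
s_*\colon H_q(Y_{n-2j};A)\longrightarrow H_q(Y_{n-2j+1};A).
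\]
We must therefore show that $E^2_{\epsilon,q}=0$ for $\epsilon\in\{0,1\}$ and
$q\leq n/2$, and the inductive hypothesis tells us that
\begin{equation}
\label{eq:induction}
E^2_{a,b}=0\qquad\text{whenever}\quad a\geq 2\quad\text{and}\quad
b+\lfloor a/2\rfloor\leq n/2 .
\end{equation}

For $t\geq 2$, the differential $d^t$ leaving position $(\epsilon,q)$ lands in
a negative column. The one arriving there starts at $(\epsilon+t,q-t+1)$. Its
source is zero by \eqref{eq:induction}, because
$\lfloor(\epsilon+t)/2\rfloor\leq t-1$. Thus
$E^2_{\epsilon,q}=E^\infty_{\epsilon,q}$, and this group vanishes since
$\epsilon+q\leq 1+\lfloor n/2\rfloor<n+1$.
\end{proof}

\subsection{General fibres}
\label{ss:general}

\begin{proof}[Proof of Theorem~\ref{thm:stability} in general]
Suppose that $Z_k'\to Z_k$ are equivariant maps that are weak equivalences of
the underlying spaces. They induce maps
$\cT_\mu(\mathbf{Z}')\to\cT_\mu(\mathbf{Z})$ of bundles over $F_N/\Sigma_\mu$,
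which are weak equivalences on fibres and hence on total spaces. These maps
commute with $s$ up to homotopy, so the theorem holds for $\mathbf{Z}$ if and
only if it holds for $\mathbf{Z}'$.

Choose a simplicial complex $B_k$ with a weak equivalence to
$S^\infty\times_{S^1}Z_k$, and replace $Z_k$ by the pullback to $B_k$ of the
principal circle bundle $S^\infty\times Z_k\to S^\infty\times_{S^1}Z_k$. The
labels occurring in a compact subset of $Y_n$ now lie over finite connected
subcomplexes of the $B_k$. As homology is compactly supported, we may assume
that each $B_k$ is finite. Then $B_k$ is a deformation retract of an open
subset of a Euclidean space. The circle bundle extends over this open set and
can be given a smooth structure, so a second replacement brings us to the case
of \S\ref{ss:manifolds}.
\end{proof}

\end{document}
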